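\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gp}{\underline{\textup{GP}}}
\newcommand{\lhf}{\textup{LH}\mathfrak{F}}
\newcommand{\lhg}{\textup{LH}\mathfrak{G}}
\newcommand{\stab}{\widetilde{\textup{Mod}}}
\newcommand{\sHom}{\underline{\textup{Hom}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\title[Compact generation of the stable module category]{Compact generation of the stable module category for hierarchically defined groups}
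\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kendall constructed a tensor-triangulated stable module category for every group in the hierarchy built on the groups of finite Gorenstein cohomological dimension, and proved that it is compactly generated under a further hypothesis. We show that it is compactly generated precisely when all Gorenstein projective modules are Gorenstein AC-projective, and that this can fail. There is a single finitely presented group of Gorenstein cohomological dimension at most four for which it fails over every coefficient ring that is not a $\mathbb{Q}$-algebra. In each prime characteristic we also give a finitely presented example whose stable category is non-zero and has no non-zero compact objects.
\end{abstract}
\maketitle

\section{Introduction}
The stable module category of a finite group over a field is generated by the finite dimensional modules, and these are compact. Support theory and the classification of localising subcategories both start from this fact, so one would like to know how far it extends to infinite groups.

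Throughout, $k$ is a commutative noetherian ring of finite global dimension. Let $\mathfrak{G}$ be the class of groups $G$ whose Gorenstein cohomological dimension $\Gcd_k(G)$ is finite. Let $\mathfrak{G}_{AC}\subseteq\mathfrak{G}$ be the class of those for which $kG$ has finite global Gorenstein AC-projective dimension. We write $\textup{LH}$ for Kropholler's operation \cite{Krop} and $\mathfrak{F}$ for the class of finite groups.

Kendall \cite[Theorem~1.1]{K} proved that for an $\lhg$ group the stable category of Gorenstein projectives $\gp(kG)$ is the homotopy category of an abelian model structure and is tensor-triangulated. He proved that it is compactly generated when $G$ lies in $\lhg_{AC}$, and left open whether this restriction is needed \cite[Section~5]{K}. The restriction comes from Gillespie's theorem on AC-Gorenstein rings \cite{Gil}; see also \cite{LW}. Emmanouil and Talelli \cite{ET25} have since obtained all of these conclusions, for coherent coefficient rings of finite global dimension, on the closure $\overline{\mathfrak{F}}$ of $\mathfrak{F}$ under $\textup{LH}$ and the operations $\Phi$ and $\Phi_{flat}$. Both arguments carry compact generation up a hierarchy from a base class where it is known, and neither decides it for $\mathfrak{G}$.

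We first replace Kendall's sufficient condition by one which is also necessary.

\begin{theorem}[See Proposition~\ref{compacts} and Theorem~\ref{criterion}]\label{A}
Let $G$ be an $\lhg$ group. The compact objects of $\gp(kG)$ are the stable summands of finitely presented Gorenstein projectives. The category is compactly generated if and only if every Gorenstein projective $kG$-module is Gorenstein AC-projective. For $G\in\mathfrak{G}$, this holds if and only if $G\in\mathfrak{G}_{AC}$.
\end{theorem}

Our main result is that the condition can fail, already at the bottom of the hierarchy.

\begin{theorem}[See Section~\ref{fpsec}]\label{B}
There is a finitely presented group $G$ with $\Gcd_{\Z}(G)\leq4$ such that, whenever $k$ is not a $\mathbb{Q}$-algebra, $G$ lies in $\mathfrak{G}$ and $\gp(kG)$ is not compactly generated.
\end{theorem}

At a fixed prime the compact objects can vanish altogether.

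\begin{theorem}[See Section~\ref{fpsec}]\label{C}
Let $p$ be a prime. There is a group $G$ without elements of order $p$ such that, whenever $k$ is a $\Z_{(p)}$-algebra in which $p$ is not a unit, $\gp(kG)$ is non-zero and all of its compact objects are zero. The group may be chosen to be either
\begin{enumerate}[label=(\roman*)]
\item $2$-generated and residually finite, with $\Gcd_{\Z}(G)=2$, or
\item finitely presented, with $\Gcd_{\Z}(G)\leq4$.
\end{enumerate}
\end{theorem}

The dimension in (i) is the least possible. Indeed, a group with $\Gcd_{\Z}(G)\leq1$ acts on a tree with finite stabilisers \cite[Theorem~3.6]{BDT}, so Kendall's theorem applies to it.

These examples answer several other questions in \cite{K}. If $k$ is not a $\mathbb{Q}$-algebra, then $\lhg$ is strictly larger than $\lhg_{AC}$, and hence than $\lhf$. A group algebra can have finite global Gorenstein projective dimension and infinite global Gorenstein AC-projective dimension. It can also be virtually Gorenstein while its Gorenstein projective cotorsion pair is not of finite type. Theorem~\ref{C} should be compared with the main theorem of \cite{ET26}, which implies that an $\overline{\mathfrak{F}}$ group without $p$-torsion has zero stable category over such a ring.

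We do not settle whether compact generation can fail when $k$ is a $\mathbb{Q}$-algebra. Theorem~\ref{A} holds in that case, but our examples have finite rational cohomological dimension.

The group in Theorem~\ref{C}(i) is a direct limit of groups of finite cohomological dimension over $\Z_{(p)}$, along maps which virtually factor through free groups. The factorisations bound the Gorenstein dimension of the limit. A compact object is described by finitely many equations, so it descends to a term of the system, where it has to vanish. The finitely presented groups are obtained from Higman's rope trick and Sapir's embedding theorem \cite{Sapir}.

\section{Compact objects}
We use the notation of \cite{K}. In particular $\GP$ is the class of Gorenstein projectives, and $\mathcal{X}^{\perp}$ is the right $\Ext^1$-orthogonal of a class $\mathcal{X}$. Following \cite{BGH}, a module $Y$ is \emph{level} if $\Tor_1^{kG}(X,Y)=0$ for all right modules $X$ of type $\textup{FP}_{\infty}$. The class $\GP_{AC}$ of Gorenstein AC-projectives consists of the kernels in acyclic complexes of projectives which remain acyclic under $\Hom_{kG}(-,Y)$ for all level $Y$.

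Let $G$ be an $\lhg$ group. We write $\stab(kG)\simeq\gp(kG)$ for the homotopy category of Kendall's model structure. Its objects are all $kG$-modules, its zero objects are the modules in $\GP^{\perp}$, and its coproducts are direct sums. If $M\in\GP$, the morphisms from $M$ to $Y$ form the group $\sHom_{kG}(M,Y)$ of maps modulo those factoring through a projective. If $G\in\mathfrak{G}$, then $\GP^{\perp}$ is the class of modules of finite projective dimension. We need the following results.

\begin{theorem}[{\cite[Theorem~5.12, Corollary~5.15, Proposition~5.19]{K}}]\label{known}
Let $G$ be an $\lhg$ group.
\begin{enumerate}[label=(\roman*)]
\item If $M\in\GP$ is compact, then $\sHom_{kG}(M,-)$ commutes with filtered colimits of modules.
\item A finitely generated Gorenstein projective is compact, and is a kernel in a totally acyclic complex of finitely generated projectives.
\item A module of type $\textup{FP}_{\infty}$ has finite Gorenstein projective dimension.
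\end{enumerate}
\end{theorem}

In \cite[Proposition~5.24]{K} the compact objects are identified using compact generation. This can be avoided with the familiar device of adding an object to its suspension.

\begin{proposition}\label{compacts}
Let $G$ be an $\lhg$ group and let $M\in\GP$ be compact. Then $M\oplus\Omega^{-1}M$ is stably isomorphic to a finitely presented Gorenstein projective module.
\end{proposition}
\begin{proof}
Write $M$ as a filtered colimit of finitely presented modules. By Theorem~\ref{known}(i), the identity of $M$ factors stably through one of them, say $F$. Hence $F\oplus P\cong M\oplus M'$ for some free module $P$ and some $M'$.

Choose an embedding $\iota\colon M\to P'$ in a free module, with Gorenstein projective cokernel $\Omega^{-1}M$. The map $(x,x')\mapsto(0,x',\iota x)$ from $M\oplus M'$ to $M\oplus M'\oplus P'$ gives an exact sequence
\[0\to F\oplus P\to F\oplus P\oplus P'\to M\oplus\Omega^{-1}M\to0.\]
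The image of the left hand copy of $F$ involves only finitely many basis elements of $P\oplus P'$. Factoring it out, we obtain
\[0\to P\to C\oplus P''\to M\oplus\Omega^{-1}M\to0\]
with $C$ finitely presented and $P''$ free. This sequence splits, since its last term is Gorenstein projective. So $C$ is the required module.
\end{proof}

\begin{theorem}\label{criterion}
The following are equivalent for an $\lhg$ group $G$.
\begin{enumerate}[label=(\roman*)]
\item $\stab(kG)$ is compactly generated.
\item $\GP^{\perp}=\mathcal{X}^{\perp}$ for some set $\mathcal{X}$ of modules of type $\textup{FP}_{\infty}$.
\item $\GP=\GP_{AC}$.
\end{enumerate}
If $G\in\mathfrak{G}$, they are also equivalent to $G\in\mathfrak{G}_{AC}$.
\end{theorem}
\begin{proof}
Let $\mathcal{S}$ be the class of finitely generated Gorenstein projectives. By Theorem~\ref{known}(ii) and Proposition~\ref{compacts}, $\mathcal{S}^{\perp}$ consists of the objects which receive no non-zero morphism from a compact object. In particular it is closed under stable isomorphism and under $\Omega^{\pm1}$, and (i) says that $\mathcal{S}^{\perp}=\GP^{\perp}$. Since $(\GP,\GP^{\perp})$ is a cotorsion pair, any set $\mathcal{X}$ as in (ii) is contained in $\mathcal{S}$. Thus (i) and (ii) are equivalent.

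Dualising totally acyclic complexes of finitely generated projectives shows that $Y\in\mathcal{S}^{\perp}$ if and only if $\Tor_1^{kG}(C,Y)=0$ for all finitely generated Gorenstein projective right modules $C$. So level modules lie in $\mathcal{S}^{\perp}$. If (i) holds they lie in $\GP^{\perp}$, which gives (iii).

Now assume (iii) and let $Y\in\mathcal{S}^{\perp}$. We must show that $Y$ is stably zero, and we may suppose that $Y\in\GP$. If $X$ is a right module of type $\textup{FP}_{\infty}$, then some syzygy $\Omega^nX$ is a finitely generated Gorenstein projective, by Theorem~\ref{known}(iii). Therefore
\[\Tor_1^{kG}(X,\Omega Y)\cong\Tor_1^{kG}(\Omega^nX,\Omega^{1-n}Y)=0.\]
So $\Omega Y$ is level. By (iii) we have $\Ext^1_{kG}(Y,\Omega Y)=0$, and $Y$ is projective.

Finally, if $G\in\mathfrak{G}$ then $kG$ has finite global Gorenstein projective dimension, so (iii) gives $G\in\mathfrak{G}_{AC}$. Conversely $G\in\mathfrak{G}_{AC}$ implies (i), by \cite[Theorem~1.1]{K}.
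\end{proof}

\begin{remark}
The characterisation in \cite[Theorem~5.26]{K} of the groups for which $\Z$ is compact uses the hypothesis $G\in\mathfrak{G}_{AC}$, as opposed to $G\in\mathfrak{G}$, only to identify the compact objects. By Proposition~\ref{compacts} it holds whenever $\Gcd_{\Z}(G)<\infty$.
\end{remark}

\section{Constructing the groups}
Fix distinct primes $p$ and $q$. The aim of this section is to prove the following.

\begin{theorem}\label{group}
There is a sequence of surjections $\Gamma_1\to\Gamma_2\to\cdots$ of $2$-generated groups, with direct limit $\Gamma$, and a chain $D_1\geq D_2\geq\cdots$ of finite index normal subgroups of $\Gamma$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $\Gamma_i$ has no element of order $p$ and has finite cohomological dimension over $\Z_{(p)}$.
\item If $\widetilde{D}_i$ is the preimage of $D_i$ in $\Gamma_i$, then $\widetilde{D}_i\to D_i$ factors through a free group.
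\item $H_2(\Gamma,\F_p)\neq0$.
\item $\Gamma$ is residually finite, and its word problem is solvable, uniformly in $p$ and $q$.
\end{enumerate}
\end{theorem}

Three known ideas enter the construction. The action in Lemma~\ref{make} is modelled on the canonical completion of Haglund and Wise \cite{HW}. Finite quotients which inherit retractions are used by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. Lemma~\ref{helly} is a version of the Helly property of pro-$q$ trees, for which see \cite{Ribes}. We give direct proofs of what we need.

\subsection{Graph products}
Let $S$ be a finite set with a reflexive symmetric relation $\sim$. The associated graph product of cyclic groups is
\[W=\langle S\mid s^q=1,\ st=ts\text{ whenever }s\sim t\rangle.\]
For $A\subseteq S$ let $W_A$ be the subgroup generated by $A$. Killing $S\setminus A$ defines a retraction onto $W_A$. If $A$ is a $\sim$-clique, then $W_A$ embeds in the abelianisation $(\Z/q)^S$ of $W$. Writing $\st(s)=\{t\mid t\sim s\}$ and $\lk(s)=\st(s)\setminus\{s\}$, we have
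\begin{equation}\label{amalgam}
W=W_{S\setminus\{s\}}\ast_{W_{\lk(s)}}W_{\st(s)}.
\end{equation}
The group $W$ is residually a finite $q$-group and has solvable word problem \cite{Green}. The poset of cosets $xW_A$, with $A$ a $\sim$-clique, has a contractible realisation, the Davis complex \cite{Davis}.

\begin{definition}
A \emph{stage} consists of the following data.
\begin{enumerate}[label=(\roman*)]
\item A finite set $S$ with reflexive symmetric relations $\sim$ and $\approx$, such that $s\sim r\sim t$ implies $s\approx t$. We write $W$ and $W^+$ for the respective graph products.
\item A finite group $Q$ acting on $S$ and preserving both relations. We put $E=W\rtimes Q$ and $E^+=W^+\rtimes Q$, so that $E^+$ is a quotient of $E$.
\item A finite $E^+$-set $V$ with a base point $o$.
\end{enumerate}
We require that every $\tau\in Q$ of order $p$ acts on $V$ without fixed points and satisfies $s\not\approx\tau s$ for all $s\in S$. The \emph{group} of the stage is the stabiliser $G$ of $o$ in $E$.
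\end{definition}

Stages can be made from graphs on which the elements of order $p$ have large displacement.

\begin{lemma}\label{make}
Let a finite group $Q$ act on a finite oriented graph $Y$, possibly with multiple edges. Let $d$ be an invariant metric on the vertices for which the ends of each edge are at distance at most $1$. Suppose that $d(y,\tau y)>4$ for all vertices $y$ and all $\tau\in Q$ of order $p$. Then the following data, with any base point, form a stage.
\begin{enumerate}[label=(\roman*)]
\item $S$ is the set of edges. We put $s\sim t$ if the ends of $s$ and $t$ together have diameter at most $2$, and $s\approx t$ if they have diameter at most $4$.
\item $V$ is the set of chains $u\in C_0(Y,\F_q)$ which are not boundaries and whose support has diameter at most $4$. The group $Q$ acts in the natural way.
\item Call $s\in S$ \emph{active} at $u$ if the ends of $s$ and the support of $u$ together have diameter at most $4$. Put $s\cdot u=u-\partial s$ if $s$ is active at $u$, and $s\cdot u=u$ otherwise.
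\end{enumerate}
\end{lemma}
\begin{proof}
The condition on the two relations is the triangle inequality. Suppose $s\approx t$. The supports of $u$ and $t\cdot u$ differ only at the ends of $t$, which are within distance $4$ of the ends of $s$. So $s$ is active at $u$ if and only if it is active at $t\cdot u$. It follows that $s^q$ acts trivially and that $s$ and $t$ commute on $V$. The rule is $Q$-equivariant, so it defines an action of $E^+$.

An element $\tau$ of order $p$ preserves no non-empty set of diameter at most $4$, so it fixes no point of $V$. The displacement condition also gives $s\not\approx\tau s$.
\end{proof}

The inductive step is as follows. Its proof occupies the next three subsections, in which we fix a stage and keep the notation of the definition.

\begin{proposition}\label{step}
Let $G$ be the group of a stage and let $\Sigma\subseteq G\setminus\{1\}$ be finite. There is a stage with group $G'\leq W'\rtimes Q'$, and a homomorphism $\varphi\colon G\to G'$, such that
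\begin{enumerate}[label=(\roman*)]
\item the composite $G\to G'\to Q'$ is onto, and its kernel lies in $[W,W]$ and is disjoint from $\Sigma$;
\item the restriction of $\varphi$ to $\varphi^{-1}([W',W'])$ factors through a free group.
\end{enumerate}
\end{proposition}

\subsection{An affine action}
Let $\overline{W}$ be the quotient of $W^+$ by the intersection of the kernels of all homomorphisms $W^+\to\textup{Sym}(V)$. This is a finite group to which every endomorphism of $W^+$ descends, and $\overline{E}=\overline{W}\rtimes Q$ acts on $V$. Bars will denote images in $\overline{E}$.

Write $\st^+$ and $\lk^+$ for stars and links with respect to $\approx$, and put
\[J_s=\overline{W}/\overline{W}_{\lk^+(s)},\qquad J=\bigsqcup_{s\in S}J_s.\]
Let $j_s\in J_s$ be the trivial coset. Then $J$ is an $\overline{E}$-set, with $\tau j_s=j_{\tau s}$ for $\tau\in Q$. The assignments
\[s\mapsto(\bar sj_s-j_s,\bar s)\quad(s\in S),\qquad\tau\mapsto(0,\tau)\quad(\tau\in Q)\]
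define a homomorphism $E^+\to\Z J\rtimes\overline{E}$. The commutation relations hold because $\bar s$ fixes $j_t$ and $\bar tj_t$ whenever $s\approx t$ and $s\neq t$. We write the resulting homomorphism on $E$ as $g\mapsto(\pi(g),\bar g)$, and denote the coordinates of $\pi$ by $\pi_j$ for $j\in J$.

Let $E$ act on the set $W=E/Q$. Then $\pi(g\cdot x)=\pi(g)+\bar g\pi(x)$ for $g\in E$ and $x\in W$. A \emph{cell} is a coset $xW_A\subseteq W$, where $A$ is a possibly empty $\approx$-clique. The cells are permuted by $E$, and they include the cosets of each $W_{\st(s)}$.

If $A$ is a $\approx$-clique and $w\in W_A$, then $\pi(w)$ has the form $\sum_{t\in A}(\bar t^{\,a_t}j_t-j_t)$. Hence
\begin{equation}\label{lip}
|\pi_j(x)-\pi_j(y)|\leq1\quad\text{for all $j\in J$ and all $x,y$ in a common cell.}
\end{equation}
Also, if $j\in J_s$, then $\pi_j$ is constant on each coset $xW_{S\setminus\{s\}}$.

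\begin{lemma}\label{translation}
If $g\in G$ and $\bar g$ has order $p$, then $\pi(g^p)\notin p\Z J$.
\end{lemma}
\begin{proof}
Let $\tau$ be the image of $g$ in $Q$, so that $\tau^p=1$. Then $\bar g$ is not conjugate to $\tau$. This is clear if $\tau=1$, and otherwise it holds because $\bar g$ fixes $o$.

For each $\langle\tau\rangle$-orbit $O\subseteq S$, killing $O$ defines a retraction $r_O$ of $\overline{W}\rtimes\langle\tau\rangle$ onto $\overline{W}_{S\setminus O}\rtimes\langle\tau\rangle$. If $\bar g$ has a fixed point on $\overline{W}/\overline{W}_{S\setminus O}$, then $r_O$ fixes a conjugate of $\bar g$, and so maps the conjugacy class of $\bar g$ into itself. This cannot happen for every $O$, since the composite of all the $r_O$ sends $\bar g$ to $\tau$. Choose $O$ such that $\langle\bar g\rangle$ acts freely on $B=\overline{W}/\overline{W}_{S\setminus O}$, and let $b\in B$ be the trivial coset.

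Put $J_O=\bigsqcup_{s\in O}J_s$ and $B'=\bigsqcup_{s\in O}\overline{W}/\overline{W}_{\st^+(s)}$. For $s\in O$ we have $\lk^+(s)\cap O=\emptyset$, by the definition of a stage. So there are natural maps
\[\theta\colon J_O\to B,\qquad\theta'\colon J_O\to B',\]
both equivariant for $\overline{W}\rtimes\langle\tau\rangle$. The first shows that $\langle\bar g\rangle$ acts freely on $J_O$. It therefore acts freely on $B'$, because the fibres of $\theta'$ have size $1$ or $q$.

Let $z\in\F_pJ_O$ be the reduction of the $J_O$-component of $\pi(g)$. Then $\theta z=\bar gb-b$ and $\theta'z=0$. Indeed, these are identities between cocycles on $W\rtimes\langle\tau\rangle$, and they hold on the generators.

Suppose that $\pi(g^p)\in p\Z J$. Then $(1+\bar g+\dots+\bar g^{p-1})z=0$, so by freeness $z=(\bar g-1)c$ for some $c\in\F_pJ_O$. Now $\theta c-b$ and $\theta'c$ are invariant elements of free $\F_p\langle\bar g\rangle$-modules, so both have augmentation zero. Thus $c$ has augmentation both $1$ and $0$, a contradiction.
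\end{proof}

\begin{lemma}\label{notorsion}
The group $G$ has no element of order $p$, and has finite cohomological dimension over $\Z_{(p)}$.
\end{lemma}
\begin{proof}
If $g^p=1$, then $\bar g=1$ by Lemma~\ref{translation}. So $g$ lies in $W$, which is residually a $q$-group, and $g=1$. Hence $G$ acts on the finite dimensional Davis complex of $W$ with finite stabilisers of order prime to $p$. The chain complex of this space is a projective resolution of $\Z_{(p)}$ of finite length.
\end{proof}

\subsection{Tiles}
Identify $J$ with $\{1,\dots,m\}$, and put
\[\lambda=p+1,\qquad\delta=1+\lambda+\dots+\lambda^m,\qquad n=14p\delta.\]
Define finite index normal subgroups of $G$, all contained in $W$, by
\[N_0=\{g\in G\mid\bar g=1,\ \pi(g)\in n\Z J\},\qquad N_{t+1}=[N_t,N_t]N_t^q.\]
The reduction of $\pi$ modulo $n$ is defined on each of the finite sets $N_t\backslash W$. An element $\tau\in G/N_t$ of order $p$ still has order $p$ in $G/N_0$. By Lemma~\ref{translation} it has trivial image in $\overline{E}$. So it is represented by an element of $W$, and
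\begin{equation}\label{shift}
\pi(\tau x)\equiv\pi(x)+\tfrac np\,a(\tau)\pmod n\qquad\text{for some non-zero }a(\tau)\in\F_pJ.
\end{equation}

Let $\|v\|$ be the distance from an integer $v$ to $n\Z$. Define $N_0$-invariant functions on $W$ by
\[f(x)=\sum_{j=1}^m\lambda^j\|\pi_j(x)\|,\qquad h_c(x)=\lfloor f(c^{-1}\cdot x)/\delta\rfloor\quad(c\in G/N_0).\]
By \eqref{lip}, $f$ varies by at most $\delta$ on a cell. So on a cell each $h_c$ takes either one value or two consecutive values.

A \emph{tile of colour $c$} is a class of the equivalence relation on $W$ generated by the pairs which lie in a common cell and have the same value of $h_c$. Tiles of different colours are regarded as distinct. A cell meets at most two tiles of each colour. Let $R_c$ be the simple graph whose vertices are the tiles of colour $c$, two being joined if they meet a common cell. We orient its edges in the direction of increasing $h_c$.

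Let $X$ be the simplicial complex on $W$ whose simplices are the finite subsets of cells.

\begin{lemma}\label{tree}
The complex $X$ is simply connected, and each $R_c$ is a tree.
\end{lemma}
\begin{proof}
Every edge of $X$ is homotopic, within a cell, to a path in the Cayley graph of $W$. The loop given by any defining relator of $W$ lies in a cell. So $X$ is simply connected.

Sending a point to its tile gives a simplicial map $X\to R_c$. It is onto on vertices and edges, and the preimage of each vertex is connected. Every loop in $R_c$ is therefore the image of a loop in $X$.
\end{proof}

The group $G$ acts on the oriented forest $R=\bigsqcup_cR_c$, and $N_0$ preserves each component. There are finitely many $N_t$-orbits of cells, so $Y_t=N_t\backslash R$ is a finite oriented graph with an action of $G/N_t$. Call two of its vertices \emph{neighbours} if they are represented by tiles, of any colours, which meet a common cell. Let $d_t$ be the resulting path metric. We will show that Lemma~\ref{make} applies to $(Y_t,d_t)$ when $t$ is large.

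For a tile $P$, let $P^{(0)}=P$ and let $P^{(r+1)}$ be the union of the cells meeting $P^{(r)}$. For $r\geq1$ this set is connected in the Cayley graph of $W$. A \emph{limit tile} is a compatible sequence $y=(y_t)$ of vertices of the graphs $Y_t$. We write $y_t^{(r)}\subseteq N_t\backslash W$ for the image of $P^{(r)}$, where $P$ is any tile representing $y_t$. The group $\widehat{G}=\varprojlim G/N_t$ acts on the limit tiles.

\begin{lemma}\label{helly}
Let $\tau\in\widehat{G}$ have order $p$, let $j\in J$ satisfy $a(\tau)_j\neq0$, and let $r\geq1$. Let $\mathcal{Y}$ be a finite non-empty $\tau$-invariant set of limit tiles. Suppose that for each $t$ the sets $y_t^{(r)}$, with $y\in\mathcal{Y}$, have connected intersection graph. Then there is $y\in\mathcal{Y}$ such that, for every $t$, the function $\pi_j$ takes every value modulo $n$ on
\[y_t^{(r+1)}\cap\tau^{-1}y_t^{(r+1)}.\]
\end{lemma}
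\begin{proof}
Suppose $j\in J_s$, and let $T$ be the Bass--Serre tree of \eqref{amalgam}. Its edges are the cosets of $W_{\lk(s)}$. Its vertices are the cosets of $W_{S\setminus\{s\}}$, on which $\pi_j$ is constant, and the cosets of $W_{\st(s)}$, which are cells. Since $\tau$ is represented modulo $N_t$ by an element of $W$, it acts on the finite graph $Z_t=N_t\backslash T$.

There are compatible surjections from the groups $N_t$ to the fundamental groups of the $Z_t$. By the definition of $N_{t+1}$, it follows that $H^1(Z_t,\F_q)\to H^1(Z_{t+1},\F_q)$ is zero.

Consider systems $A=(A_t)$ of subgraphs $A_t\subseteq Z_t$ such that $A_{t+1}$ maps into $A_t$. Put
\[H^i(A)=\varinjlim H^i(A_t,\F_q),\qquad\chi(A)=\dim H^0(A).\]
Thus $\chi(A)=0$ exactly when some $A_t$ is empty. As $H^1(Z_t,\F_q)\to H^1(A_t,\F_q)$ is onto, we have $H^1(A)=0$. The Mayer--Vietoris sequence of two systems therefore reads
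\[0\to H^0(A\cup A')\to H^0(A)\oplus H^0(A')\to H^0(A\cap A')\to0.\]
In particular, the condition $\chi\leq1$ is preserved by intersections.

For $y\in\mathcal{Y}$, let $A(y)_t$ be the union of the closed edges $N_txW_{\lk(s)}$ with $N_tx\in y_t^{(r)}$. Each $A(y)_t$ is connected, and by hypothesis so is their union. Writing $A(I)=\bigcap_{y\in I}A(y)$, inclusion and exclusion gives
\[1=\sum_{\emptyset\neq I\subseteq\mathcal{Y}}(-1)^{|I|+1}\chi(A(I)).\]
The summands are constant on $\tau$-orbits. Reducing modulo $p$, we find a non-empty $\tau$-invariant set $I$ with $\chi(A(I))=1$.

Fix $t$. Since $\chi(A(I))=1$, exactly one component $C$ of $A(I)_t$ meets the image of $A(I)_{t'}$ for all $t'\geq t$. This component is $\tau$-invariant. By \eqref{shift}, $\tau$ fixes no vertex coming from a coset of $W_{S\setminus\{s\}}$, so some vertex of $C$ comes from a coset of $W_{\st(s)}$.

On each of the cells arising in this way from $C$, the function $\pi_j$ takes one residue or two consecutive residues modulo $n$. Two such cells with a common adjacent vertex share a residue. So the set of all these residues is a connected subset of the cycle $\Z/n$. By \eqref{shift} it is invariant under a non-trivial rotation, and hence it is the whole cycle.

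Finally, for every $y\in I$, the image in $N_t\backslash W$ of each of these cells meets $y_t^{(r)}$, and so lies in $y_t^{(r+1)}$. As $I$ is $\tau$-invariant, any $y\in I$ has the required property.
\end{proof}

\begin{lemma}\label{far}
For all large $t$, we have $d_t(y,\tau y)>4$ for every vertex $y$ of $Y_t$ and every $\tau\in G/N_t$ of order $p$.
\end{lemma}
\begin{proof}
Consider the tuples $(\tau,y^0,\dots,y^4)$, where $\tau\in G/N_t$ has order $p$, consecutive $y^l$ are equal or neighbouring vertices of $Y_t$, and $y^4=\tau y^0$. As $t$ varies they form an inverse system of finite sets. If the lemma fails, all these sets are non-empty. We then obtain such a tuple consisting of an element $\tau\in\widehat{G}$ of order $p$ and limit tiles $y^l$.

Apply Lemma~\ref{helly} to the set of all $\tau^iy^l$, with $r=1$ and any admissible $j$. It gives a limit tile $y$ such that $y_t^{(2)}$ meets $\tau^{-1}y_t^{(2)}$ for all $t$. After translating $y$ and conjugating $\tau$ by an element of $G$, we may assume that $y$ has colour $1$.

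Now let $j$ be the largest index with $a(\tau)_j\neq0$, and apply Lemma~\ref{helly} to the $\tau$-orbit of $y$, with $r=2$. We obtain a limit tile $y'$ in this orbit and a point $x\in N_0\backslash W$ such that $\pi_j(x)\equiv0$ and both $x$ and $\tau x$ lie in $(y'_0)^{(3)}$. The invariant set $I$ in the proof of that lemma is here the whole orbit, so we may take $y'=y$.

The function $f$ varies by less than $\delta$ on a tile of colour $1$, and so by less than $7\delta$ on $y_0^{(3)}$. On the other hand, \eqref{shift} and the inequality $\sum_{i<j}\lambda^i<\lambda^j/p$ give
\[f(\tau x)-f(x)\geq\lambda^j\frac np-\sum_{i<j}\lambda^i\frac n2\geq\lambda^j\frac{n}{2p}\geq7\delta.\]
This is a contradiction.
\end{proof}

\subsection{The inductive step}
\begin{proof}[Proof of Proposition~\ref{step}]
The subgroups $N_t$ have trivial intersection, since $W$ is residually a finite $q$-group, and $N_1\leq[W,W]$. Choose $t\geq1$ as in Lemma~\ref{far} and such that $N_t$ is disjoint from $\Sigma$. Apply Lemma~\ref{make} to the action of $Q'=G/N_t$ on $(Y_t,d_t)$, and denote the resulting data with primes.

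For $x\in W$, let $u_x\in C_0(Y_t,\F_q)$ be the sum of the images of the tiles containing $x$, one of each colour. Its support has diameter at most $1$. Its coefficients sum to $1$ on each component of $Y_t$, so it is not a boundary. Thus $u_x\in V'$, and we take $u_1$ as the base point.

Suppose that $x$ and $y$ lie in a common cell. For each colour $c$ with $h_c(x)\neq h_c(y)$, let $e_c\in S'$ be the image of the edge of $R_c$ joining the tiles of $x$ and $y$. Put
\[\omega(x,y)=\prod_ce_c^{\,h_c(y)-h_c(x)}\in W'.\]
The tiles meeting a given cell have images at mutual distance at most $1$. So the generators arising from that cell commute with each other, and they are active at every element of $V'$ supported on those images. For $x,y,z$ in a common cell and $g\in G$, it follows that
\begin{equation}\label{cocycle}
\omega(x,y)\omega(y,z)=\omega(x,z),\qquad\omega(x,y)\cdot u_y=u_x,\qquad\omega(g\cdot x,g\cdot y)={}^g\omega(x,y),
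\end{equation}
where $G$ acts on $W'$ through $Q'$. Since $X$ is simply connected, multiplying along paths extends $\omega$ to all pairs of points of $W$, and \eqref{cocycle} remains valid.

Define $\varphi(g)=(\omega(1,g\cdot1),gN_t)\in W'\rtimes Q'$. By \eqref{cocycle} this is a homomorphism, and
\[\varphi(g)\cdot u_1=\omega(1,g\cdot1)\cdot u_{g\cdot1}=u_1.\]
So $\varphi$ takes values in $G'$. Part (i) holds by the choice of $t$.

For (ii), let $H=\varphi^{-1}([W',W'])$. This is a subgroup of $N_t$, so it acts without inversions on the tree $R_1$. Suppose $g\in H$ stabilises a tile $P$, and take $x\in P$. By \eqref{cocycle}, $\varphi(g)$ is conjugate in $W'$ to $\omega(x,g\cdot x)$. We compute the latter along a path of $X$ with vertices in $P$. It is then a word in edges whose ends are within distance $1$ of the image of $P$.

These edges form a $\sim$-clique, so the subgroup they generate meets $[W',W']$ trivially. Hence $\varphi(g)=1$. Thus $\varphi|_H$ factors through the quotient of $H$ by the subgroup generated by its vertex stabilisers. This quotient is the fundamental group of the graph $H\backslash R_1$, which is free.
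\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{group}]
Let $Q_1=(\Z/5p)^2$, with standard generators $\alpha$ and $\beta$. Elements of order $p$ have word length at least $5$. So Lemma~\ref{make} applies to the Cayley graph of $Q_1$, and we take the identity vertex as base point. Let $G_1\leq W_1\rtimes Q_1$ be the group of this stage.

Let $e_\alpha$ and $e_\beta$ be the edges from the identity to $\alpha$ and $\beta$. The elements $a=(e_\alpha,\alpha)$ and $b=(e_\beta,\beta)$ lie in $G_1$. Their commutator is a word in the four sides of a unit square. These form a $\sim$-clique, so $[a,b]^q=1$.

Apply Proposition~\ref{step} repeatedly to obtain stages with groups $G_i\leq W_i\rtimes Q_i$ and homomorphisms $G_i\to G_{i+1}$. Let $\Gamma_i\leq G_i$ be generated by the images of $a$ and $b$. At the $i$th step we take $\Sigma$ to be the set of non-trivial elements of $\Gamma_i$ of word length at most $i$. Part (i) follows from Lemma~\ref{notorsion}.

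By Proposition~\ref{step}(i), the map $G_i\to Q_i$ factors as $G_i\to G_{i+1}\to Q_{i+1}\to Q_i$. So there are compatible homomorphisms $\Gamma\to Q_i$. Let $D_i$ be the kernel of $\Gamma\to Q_{i+2}$. The image of $\widetilde{D}_i$ in $G_{i+1}$ lies in the kernel of $G_{i+1}\to Q_{i+2}$, and hence in $[W_{i+1},W_{i+1}]$. Part (ii) now follows from Proposition~\ref{step}(ii), since subgroups of free groups are free.

The composite $\Gamma\to Q_1\to(\Z/p)^2$ sends $a$ and $b$ to a basis. It does not lift to the Heisenberg group of order $p^3$, since any lift would send $[a,b]$ to an element of order $p$. Therefore $H^2(\Gamma,\F_p)\neq0$, which gives (iii).

By the choice of the sets $\Sigma$, a word of length at most $i$ is trivial in $\Gamma$ if and only if it is trivial in $Q_{i+1}$. So $\Gamma$ is residually finite, and to solve the word problem it suffices to choose the stages effectively.

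A stage is a finite object. Its group has finite index in $W\rtimes Q$, so it has solvable word problem and a computable finite presentation. We can therefore enumerate all pairs consisting of a second stage and a homomorphism $\varphi$ between the two groups. Condition (i) of Proposition~\ref{step} is decidable. Condition (ii) concerns a subgroup of finite index, and when it holds it is certified by finitely many words describing a factorisation through a free group of finite rank. A systematic search for a pair with such a certificate terminates, by the proposition. We use this search at every step, and (iv) follows.
\end{proof}

\section{The stable category of the limit}
Let $\Gamma$ be as in Theorem~\ref{group}. Let $A_i$ be the permutation module of functions $\Gamma/D_i\to\Z$, and let $A=\bigcup_iA_i$. Each inclusion in the chain $\Z\subseteq A_1\subseteq A_2\subseteq\cdots$ splits over $\Z$, where $\Z$ denotes the constant functions. So $A$ and $A/\Z$ are free abelian.

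We use two standard facts. If the trivial $\Z G$-module $\Z$ has a $\Z$-split embedding in a $\Z$-free module of projective dimension at most $n$, then $\Gcd_{\Z}(G)\leq n$ \cite[Theorem~2.7]{BDT}. Moreover $\Gcd_k(G)\leq\Gcd_{\Z}(G)$ \cite[Proposition~2.1]{ET18}.

\begin{lemma}\label{dimension}
The $\Z\Gamma$-module $A$ has flat dimension at most $1$ and projective dimension at most $2$. Hence $\Gcd_{\Z}(\Gamma)\leq2$.
\end{lemma}
\begin{proof}
For any $\Z\Gamma$-module $M$ we have
\[\Tor_2^{\Z\Gamma}(M,A)\cong H_2(\Gamma,M\otimes A)\cong\varinjlim_iH_2(\Gamma_i,M\otimes A_i).\]
The map from the $i$th term to the limit factors through $H_2(\Gamma_i,M\otimes A_i)\to H_2(\Gamma,M\otimes A_i)$. By Shapiro's lemma this is the map $H_2(\widetilde{D}_i,M)\to H_2(D_i,M)$, which is zero by Theorem~\ref{group}(ii). This bounds the flat dimension. A countable flat module over a countable ring has projective dimension at most $1$, and the remaining statements follow.
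\end{proof}

We write $M_{(p)}$ for $M\otimes\Z_{(p)}$.

\begin{lemma}\label{nonzero}
If $p$ is not a unit in $k$, then the trivial $k\Gamma$-module $k_{(p)}$ has infinite projective dimension.
\end{lemma}
\begin{proof}
Let $\kappa$ be a residue field of $k$ of characteristic $p$, and put $M_n=\kappa\otimes(A/\Z)^{\otimes n}$. There are exact sequences
\[0\to M_n\to M_n\otimes A\to M_{n+1}\to0.\]
By Lemma~\ref{dimension}, the middle terms have no homology in degrees greater than $1$. So for every $n\geq0$,
\[\Tor^{k\Gamma}_{n+2}(M_n,k_{(p)})\cong H_{n+2}(\Gamma,M_n)\cong H_2(\Gamma,\kappa).\]
This is non-zero by Theorem~\ref{group}(iii).
\end{proof}

In the next theorem we allow a direct factor, which will be needed in Section~\ref{fpsec}.

\begin{theorem}\label{nocompact}
Let $K$ be a group of finite cohomological dimension over $\Z$, and let $G=K\times\Gamma$. Suppose that $p$ is not a unit in $k$. Then $G\in\mathfrak{G}$, and $\stab(kG)$ is non-zero and is not compactly generated. If $k$ is a $\Z_{(p)}$-algebra, then every compact object of $\stab(kG)$ is zero.
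\end{theorem}
\begin{proof}
Let $K$ act trivially on $A$. Since $\Z\Gamma$ has finite projective dimension over $\Z G$, so does $A$. Hence $G\in\mathfrak{G}$.

Let $C$ be a finitely presented Gorenstein projective $kG$-module. We claim that $C_{(p)}$ is projective over $k_{(p)}G$.

The module $C\otimes A$ has finite projective dimension, so the inclusion $C\to C\otimes A$ factors through a projective. We may take this projective to be finitely generated. Its image then lies in some $C\otimes A_i$, so $C\to C\otimes A_i$ factors through a projective. The subgroup $H=K\times D_i$ acts trivially on $A_i$, so this map splits over $H$. Thus $C$ is projective over $kH$.

Let $G^j=K\times\Gamma_j$, and let $H^j\leq G^j$ be the preimage of $H$. Lift a presentation matrix of $C$ to $kG^1$, and let $C_j$ be the module that it presents over $kG^j$. A choice of coset representatives for $H^1$ in $G^1$ turns this matrix into a finite matrix $\mu$ over $kH^1$. The images of $\mu$ present $C_j$ over $kH^j$ and $C$ over $kH$.

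The cokernel of a finite matrix $\mu$ is projective exactly when the equation $\mu\xi\mu=\mu$ has a solution. There is a solution over $kH=\varinjlim kH^j$, and hence over some $kH^j$. For this $j$, the module $C_j$ is projective over $kH^j$, and in particular over $k$.

By Theorem~\ref{group}(i), $G^j$ has finite cohomological dimension over $\Z_{(p)}$. So $(C_j)_{(p)}$ has finite projective dimension over $k_{(p)}G^j$, say $d$. Suppose $d>0$. The functor $\Ext^d_{k_{(p)}G^j}((C_j)_{(p)},-)$ is right exact and vanishes on modules coinduced from $H^j$. Every module is a quotient of such a module, because $H^j$ has finite index. So the functor is zero, a contradiction. Thus $(C_j)_{(p)}$ is projective, and extending scalars to $k_{(p)}G$ proves the claim.

Any map $C\to k_{(p)}$ factors through the flat $kG$-module $C_{(p)}$. Since $C$ is finitely presented, it therefore factors through a projective. By Proposition~\ref{compacts}, $k_{(p)}$ receives no non-zero morphism from a compact object. It is a non-zero object by Lemma~\ref{nonzero}, so $\stab(kG)$ is not compactly generated.

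If $k=k_{(p)}$, the claim says that $C$ is projective. The last statement now follows from Proposition~\ref{compacts}.
\end{proof}

\begin{remark}
Averaging over the finite groups $\Gamma/D_i$ splits the inclusion $\mathbb{Q}\to\mathbb{Q}\otimes A$. So $\Gamma$ has rational cohomological dimension at most $2$, and its stable category over a $\mathbb{Q}$-algebra is zero.
\end{remark}

\section{Finitely presented groups}\label{fpsec}
We now embed these groups in finitely presented groups while keeping control of the stable category. Induction preserves Gorenstein projectives. So the chain complex of a tree, together with the behaviour of Gorenstein projective dimension under sums and exact sequences \cite{Holm}, gives
\begin{equation}\label{treebound}
\Gcd_{\Z}(G)\leq\max\Big\{\sup_v\Gcd_{\Z}(G_v),\ 1+\sup_e\Gcd_{\Z}(G_e)\Big\}
\end{equation}
whenever $G$ acts on a tree without inversions. Here $G_v$ and $G_e$ are the vertex and edge stabilisers.

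\begin{lemma}\label{vertex}
Let $G\in\mathfrak{G}$ act on a tree without inversions, with edge stabilisers of bounded cohomological dimension over $\Z$. Let $H\in\mathfrak{G}$ be a vertex stabiliser. If $\stab(kG)$ is compactly generated, then so is $\stab(kH)$. If $G$ is transitive on vertices, then restriction is an equivalence $\stab(kG)\simeq\stab(kH)$.
\end{lemma}
\begin{proof}
Induction and restriction are exact and preserve projectives, and induction preserves Gorenstein projectives. They therefore give an adjoint pair of exact functors between the stable categories, and both preserve coproducts. A direct sum of modules induced from subgroups of edge stabilisers has finite projective dimension, and so is stably zero.

If $g\notin H$, then $H\cap gHg^{-1}$ fixes an edge. By the Mackey formula, the unit $Y\to Y{\uparrow}_H^G{\downarrow}_H^G$ is a stable isomorphism. Hence induction is fully faithful and restriction is essentially surjective.

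Tensoring the chain complex of the tree with a $kG$-module $M$ gives a stable isomorphism
\[\bigoplus_vM{\downarrow}^G_{G_v}{\uparrow}_{G_v}^G\to M,\]
where $v$ runs over representatives of the vertex orbits. If there is one orbit, this proves the second statement.

In general, if $M$ is compact then so is its summand $M{\downarrow}_H^G{\uparrow}_H^G$. As induction is fully faithful and preserves coproducts, $M{\downarrow}_H^G$ is compact. Restriction is essentially surjective and preserves coproducts, so it takes a set of compact generators to a set of compact generators.
\end{proof}

Sapir \cite[Theorem~1.1]{Sapir} proved that a finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation. We combine this with Higman's rope trick, as in \cite[Section~IV.7]{LS}.

\begin{proposition}\label{rope}
Let $L$ be a finitely generated group with solvable word problem and with $\Gcd_{\Z}(L)\leq2$. There are a group $K$ of cohomological dimension at most $2$ and a finitely presented HNN extension $G$ of $K\times L$ with the following properties. Both $K\times L$ and $G$ have Gorenstein cohomological dimension at most $4$ over $\Z$, and $\stab(kG)\simeq\stab(k[K\times L])$ for every $k$.
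\end{proposition}
\begin{proof}
Write $L=F/N$ with $F$ free of finite rank. Let $\Delta=F\ast_NF'$ be the double of $F$ along $N$, and write $w'\in F'$ for the copy of $w\in F$. Since $N$ is recursive, it has a recursive Schreier basis. The relations $r=r'$, for $r$ in this basis, give a recursive presentation of $\Delta$. It is aspherical, being the standard presentation of an amalgam of free groups. By Sapir's theorem, $\Delta$ embeds in a finitely presented group $K$ of cohomological dimension at most $2$.

Let $\psi\colon\Delta\to L$ be the quotient map on $F$ and the trivial map on $F'$. Put
\[G=\langle K\times L,\ t\mid t^{-1}(x,1)t=(x,\psi(x))\text{ for }x\in\Delta\rangle.\]
Consider the finitely many relations given by a presentation of $K$, the commutators between generators of $K$ and of $L$, and the displayed relations for the generators of $\Delta$. For $r\in N$, let $r_L$ be the corresponding word in the generators of $L$. These relations imply $t^{-1}rt=rr_L$, $t^{-1}r't=r'$ and $r=r'$. So they imply $r_L=1$, and $G$ is finitely presented.

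A free resolution of $\Z$ over $\Z K$ of length $2$ is a resolution over $\Z[K\times L]$ by sums of copies of $\Z{\uparrow}_L^{K\times L}$. Hence $\Gcd_{\Z}(K\times L)\leq4$. The edge group $\Delta$ has cohomological dimension at most $2$, so $\Gcd_{\Z}(G)\leq4$ by \eqref{treebound}. The equivalence is given by Lemma~\ref{vertex}.
\end{proof}

For each prime $p$, let $\Gamma(p)$ be the group of Theorem~\ref{group}, with $q$ the least prime different from $p$.

\begin{proof}[Proof of Theorem~\ref{C}]
For (i), take $\Gamma(p)$ and apply Theorem~\ref{group}, Lemma~\ref{dimension} and Theorem~\ref{nocompact} with $K=1$. Its Gorenstein cohomological dimension cannot be less than $2$, as explained in the introduction.

For (ii), apply Proposition~\ref{rope} with $L=\Gamma(p)$, and then Theorem~\ref{nocompact}. Finite subgroups of the HNN extension are conjugate into $K\times\Gamma(p)$, so it has no element of order $p$.
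\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $P$ be the free product of all the groups $\Gamma(p)$ and a free group $F(x,y)$. List the generators of the $\Gamma(p)$ as $c_1,c_2,\dots$, in order of increasing $p$, and put $c_0=1$. By Theorem~\ref{group}(iv), $P$ has solvable word problem. Form the Higman--Neumann--Neumann extension
\[L=\langle P,\ t\mid t^{-1}(y^{-i}xy^i)t=c_ix^{-i}yx^i\text{ for }i\geq0\rangle,\]
as in \cite[Theorem~IV.3.1]{LS}. It is generated by $x$ and $t$.

The two associated subgroups are free on the displayed elements, and both embed in $F(x,y)$ under the retraction $P\to F(x,y)$. Membership of their images is decidable by free reduction. So membership of either subgroup is decidable in $P$, and $L$ has solvable word problem by Britton's lemma. Two applications of \eqref{treebound} give $\Gcd_{\Z}(P)\leq2$ and $\Gcd_{\Z}(L)\leq2$. Let $K$ and $G$ be the groups given by Proposition~\ref{rope}.

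Suppose that $k$ is not a $\mathbb{Q}$-algebra, and choose a prime $p$ which is not a unit in $k$. In the chain
\[K\times L\ \geq\ K\times P\ \geq\ K\times\Gamma(p),\]
all three groups lie in $\mathfrak{G}$, by the estimate in the proof of Proposition~\ref{rope}. Each of the last two is a vertex stabiliser for an action of the preceding group on a tree. The edge stabilisers are products of $K$ with a free group, so they have cohomological dimension at most $3$.

If $\stab(kG)\simeq\stab(k[K\times L])$ were compactly generated, then by Lemma~\ref{vertex} so would be $\stab(k[K\times\Gamma(p)])$. This contradicts Theorem~\ref{nocompact}.
\end{proof}

\end{document}
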